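\documentclass[a4paper,12pt,nosumlimits]{amsart}
\usepackage{latexsym,amsmath,amssymb,fullpage}
\usepackage[english]{babel}
\title[Completeness of the noncommutative ADHM construction]
{Instantons on the Connes--Landi sphere: \\[6pt]
completeness of the ADHM construction \\[6pt] and classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\hn}{\hat\nabla}
\newcommand{\p}{\partial}
\newcommand{\D}{\textup{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
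\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\textup{U}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\M}{\textup{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{abstract}
We prove that the ADHM construction is complete on the deformed sphere $S^4_\theta$. For every $\theta$ and every unital $C^*$-algebra $A$, families of instantons parameterised by $A$ are equivalent to non-degenerate solutions of the twisted ADHM equations over $A$. We deduce a necessary and sufficient condition for the noncommutative parameters of a family to be removable by a gauge transformation, and give families for which it fails. The framed instantons of any fixed rank and charge have a classical fine moduli space, which is a smooth connected variety. For non-integer $\theta$ there are instantons of rank one and of every positive charge.
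\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper classifies the instantons on the four-sphere $S^4_\theta$ of Connes and Landi \cite{cl}, together with their families over arbitrary unital $C^*$-algebras of parameters. We show that all of them come from ADHM data, in an essentially unique way. It follows that the totality of instantons is described by classical spaces, and we can say exactly which noncommutative families are gauge equivalent to classical ones.

Noncommutative families were first constructed in charge one \cite{lprs} and then in every charge \cite{bl1}. Brain and Landi \cite{bl2} showed how to pass from the parameter algebras of these particular families to commutative ones, using an auxiliary coaction of the torus; a $C^*$-algebraic version is given in \cite{br}. Brain and van Suijlekom \cite{bvs} derived twisted ADHM equations on the Connes--Landi plane, and expressly left open whether they account for all instantons. The same equations were related to framed sheaves on a noncommutative projective plane by Cirio, Landi and Szabo \cite{cls1,cls2}. On the analytic side, Brain, Landi and van Suijlekom \cite{blvs} proved that the irreducible instantons of rank two and charge $k$ form a manifold of dimension $8k-3$. Inverse constructions have been given for the Moyal plane \cite{ms,hn}, but we know of none for $S^4_\theta$.

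Our main result, Theorem~\ref{main}, supplies the inverse construction, with no restriction on the rank, the charge, the value of $\theta$ or the parameter $C^*$-algebra. It has two consequences. First, the parameters of a family can be gauged away if and only if a certain $C^*$-algebra, generated by its ADHM data, has irreducible representations of bounded dimension (Theorem~\ref{gauge}). For irrational $\theta$ this already fails in charge one. Second, commutative parameters nevertheless suffice to describe every individual instanton: the framed instantons of rank $r$ and charge $k$ have a fine moduli space, a smooth connected variety of complex dimension $2rk$ (Theorem~\ref{moduli}). In contrast with the classical case, it is non-empty for $r=1$ as soon as $\theta\notin\ZZ$.

The starting point is the description of $S^4_\theta$ by Connes and Dubois-Violette \cite{cdv}, which turns a family of instantons into a torus-equivariant instanton on the ordinary sphere whose fibres are Hilbert modules. We therefore have to prove the theorem of Atiyah, Drinfeld, Hitchin and Manin \cite{adhm} with coefficients in a $C^*$-algebra. We follow Corrigan and Goddard \cite{cg} and Donaldson and Kronheimer \cite[Ch.~3]{dk} in recovering the data from harmonic spinors and a Green's operator, guided also by the formula for the Green's function in \cite{cfgt}. Since dimensions cannot be counted over a general $C^*$-algebra, we base the argument on a factorisation of the conformal Laplacian of the round sphere (Lemma~\ref{factor}).

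In \S\ref{se:prelim} we fix our conventions on families and spinors. The ADHM construction with coefficients is set out in \S\ref{se:adhm} and inverted in \S\ref{se:complete}. We descend to $S^4_\theta$ in \S\ref{se:theta}, treat the removal of noncommutative parameters in \S\ref{se:gauge} and describe the moduli spaces in \S\ref{se:moduli}. An appendix collects the elliptic theory that we use.

\section{Preliminaries on Families and Spinors}\label{se:prelim}
Here we define the objects to be classified and record some identities for the Dirac operator. All $C^*$-algebras and their homomorphisms are unital, and their tensor products are minimal. A {\em finite module} is a finitely generated projective right Hilbert module. Any module map from a finite module to a Hilbert module is adjointable.

\subsection{Families of instantons}
We write points of the unit sphere $S^4\subset\RR\times\C^2=\RR^5$ as $x=(x_0,\zeta_1,\zeta_2)$. The pole $(1,0,0)$ is denoted $\infty$, and $z=\zeta/(1-x_0)\in\C^2$ is the stereographic coordinate.

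\begin{defn}\label{def inst}
Let $\B$ be a $C^*$-algebra. An {\em instanton with coefficients in $\B$} consists of a bundle $E$ with fibres $E_x=e(x)\B^N$, where $e:S^4\to\M_N(\B)$ is a smooth projection, and a connection $\n=e\circ\D+\omega$ with anti-self-dual curvature, where $\omega=e\omega e=-\omega^*$ is a smooth one-form. A {\em morphism} is a parallel $\B$-linear bundle map, and a {\em gauge equivalence} is a unitary morphism.
\end{defn}

Fix $\theta\in\RR$ and put $\lambda=e^{2\pi\mathrm{i}\theta}$. Let $A_\theta$ be the universal $C^*$-algebra generated by unitaries with $u_1u_2=\lambda u_2u_1$. An element $g=(g_1,g_2)$ of $\TT^2$ acts on $S^4$ by $\zeta_l\mapsto g_l\zeta_l$ and on $A_\theta$ by $\sigma_g(u_l)=g_lu_l$. For a $C^*$-algebra $A$, call a smooth form $\omega$ on $S^4$ with values in $A\otimes A_\theta$ {\em equivariant} if $g^*\omega=(1\otimes\sigma_g)\omega$ for all $g$. When $A=\C$ these forms make up the differential calculus $\Omega(S^4_\theta)$ of \cite{cdv}, with the undeformed Hodge operator. The coordinates of $S^4_\theta$ are $x_0$, $\zeta_1u_1$ and $\zeta_2u_2$.

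\begin{defn}\label{def fam}
A {\em family of instantons on $S^4_\theta$ parameterised by $A$} is an instanton with coefficients in $A\otimes A_\theta$ for which $e$ and $\omega$ have equivariant entries. Morphisms and gauge equivalences of families are also required to have equivariant entries. When $A=\C$ we speak of an {\em instanton on $S^4_\theta$}.
\end{defn}

This is the definition of \cite[\S6.2]{bl2}, with smooth functions in place of polynomials. A homomorphism $\phi:A\to A'$ carries a family $E$ to a family $\phi_*E$.

\subsection{Spinors on the round sphere}
Let $T=\C^4$ be the space of columns and $T^*$ the space of rows. For $m\in\End T$ we write $m'$ for right multiplication by $m$ on $T^*$. Choose Hermitian matrices $\gamma_0,\dots,\gamma_4$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, and put $\hat w=\gamma_aw_a$ for $w\in\C^5$. Repeated indices are summed. We make the choice so that, in the standard basis of $T^*$,
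\begin{equation}\label{gamma}
\hat x'=\begin{pmatrix}x_0&\underline\zeta^*\\ \underline\zeta&-x_0\end{pmatrix},\qquad
\underline\zeta=\begin{pmatrix}\zeta_1&\zeta_2\\-\bar\zeta_2&\bar\zeta_1\end{pmatrix}.
\end{equation}
The matrices $1$, $\gamma_a$ and $\gamma_a\gamma_b$ $(a<b)$ form a basis of $\End T$. On this basis the map $m\mapsto\gamma_am\gamma_a$ acts by the scalars $5$, $-3$ and $1$ respectively.

The two spinor bundles are the ranges of $p=\half(1+\hat x)$ and $q=1-p$. Greek indices refer to an orthonormal tangent frame $(e_\mu)$, synchronous at the point in question, and $\gamma_\mu:=\hat e_\mu$. Then $\p_\mu\hat x=\gamma_\mu$ and $\p_\mu\gamma_\nu=-\delta_{\mu\nu}\hat x$, and
\begin{equation}\label{cliff}
\gamma_\mu p=q\gamma_\mu,\quad \tr(\gamma_\mu p\gamma_\nu)=2\delta_{\mu\nu},\quad
\gamma_\mu\gamma_\nu\gamma_\mu=-2\gamma_\nu,\quad \gamma_\mu\Phi\gamma_\mu=2(\tr\Phi)p\ \text{ if }\Phi=q\Phi q.
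\end{equation}
The four matrices $\gamma_\mu p$ form a basis of $q(\End T)p$, and their adjoints a basis of $p(\End T)q$. We orient $S^4$ so that a two-form $\Omega$ is anti-self-dual precisely when $p\gamma_\mu\gamma_\nu\Omega_{\mu\nu}=0$. The two-form $q[\gamma_\mu,\gamma_\nu]$ is then anti-self-dual. The choice of orientation is harmless, since $x_0\mapsto-x_0$ reverses it and commutes with the torus.

Let $E$ be an instanton with coefficients in $\B$. We write $\Gamma$ for smooth sections, with the $\B$-valued inner product obtained by integration. The factors $T$ and $\End T$ carry the trivial connection, and $\End T$ has the inner product $\tr(m_1^*m_2)$. Put
$$\hn=\gamma_\mu\n_\mu,\qquad D=\hn-2\hat x,\qquad L=\n^*\n+2 .$$
Thus $D$ is the Dirac operator on $\Gamma(T\otimes E)$, and it acts on $\Gamma(\End T\otimes E)$ column by column. The conformal Laplacian $L$ acts on each component.

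\begin{lem}\label{weitz}
The operator $D$ is skew-symmetric, $Dp=qD$ and $pL=p(D-D^2)$.
\end{lem}

\proof Since $\p_\mu\gamma_\mu=-4\hat x$ we have $\hn^*=-\hn+4\hat x$, so $D^*=-D$. Next $\hn\hat x+\hat x\hn=4$, so $D$ anticommutes with $\hat x$ and $D^2=\hn^2-4$. Finally $\hn^2=-\n^*\n+\hat x\hn+\half\gamma_\mu\gamma_\nu\Omega_{\mu\nu}$, with $\Omega$ the curvature. Hence $D^2=-L+\hat xD+\half\gamma_\mu\gamma_\nu\Omega_{\mu\nu}$, and we multiply on the left by $p$.\endproof

The following is proved in Appendix~\ref{se:app}.

\begin{lem}\label{elliptic}
The operator $L$ is bijective on $\Gamma(E)$. Its inverse $G$ is symmetric and satisfies $0\leq\la s,Gs\ra\leq\half\la s,s\ra$. The space of harmonic spinors $H(E)=\{h\in\Gamma(qT\otimes E)~|~Dh=0\}$ is a finite $\B$-module.
\end{lem}

\section{The ADHM Construction with Coefficients}\label{se:adhm}
In this section and the next, $\B$ is an arbitrary $C^*$-algebra and the torus plays no part. We put the ADHM data in a rotation-invariant form and compute the harmonic spinors which they provide.

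\subsection{Two forms of the data}
\begin{defn}\label{def adhm}
An {\em ADHM datum} over $\B$ consists of finite modules $V,W$ and maps $B_1,B_2:V\to V$, $I:W\to V$, $J:V\to W$ such that
\begin{equation}\label{adhm}
[B_1,B_2]+IJ=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=0,
\end{equation}
and such that $F_z=\sum_l(B_l-z_l)(B_l-z_l)^*+II^*$ is invertible for all $z\in\C^2$. A {\em morphism} is a pair of module maps $a:V\to\widetilde V$, $w:W\to\widetilde W$ intertwining the four operators and their adjoints.
\end{defn}

The equations \eqref{adhm} say that $\cD_z\cD_z^*=F_z\otimes1_2$, where
$$\cD_z=\begin{pmatrix}B_1-z_1&B_2-z_2&I\\-(B_2-z_2)^*&(B_1-z_1)^*&-J^*\end{pmatrix}:V\oplus V\oplus W\to V\oplus V .$$

\begin{defn}\label{def lin}
A {\em linear datum} over $\B$ consists of finite modules $V,K$ and a map $\Theta:K\to V\otimes T^*$ such that
\begin{equation}\label{real}
\Theta\Theta^*=m\otimes1+m_a\otimes\gamma_a'
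\end{equation}
for some $m,m_0,\dots,m_4\in\End V$, and such that $F(x)=m+x_am_a$ is invertible for all $x\in S^4$. A {\em morphism} to $(\widetilde V,\widetilde K,\widetilde\Theta)$ is a triple of module maps $\kappa:K\to\widetilde K$ and $\alpha,\beta:V\to\widetilde V$ with
$$\widetilde\Theta\kappa=(\beta\otimes1)\Theta,\qquad\kappa\Theta^*=\widetilde\Theta^*(\alpha\otimes1).$$
Its adjoint is the morphism $(\beta^*,\kappa^*,\alpha^*)$, in the order $(\alpha,\kappa,\beta)$.
\end{defn}

Put $f=F^{-1}$. Since $p'\Theta\Theta^*p'=F\otimes p'$, the operator $F$ is positive and $Q=\Theta^*(f\otimes p')\Theta$ is a projection. The range of $P=1-Q$ is the bundle $E$ with fibres $E_x=\ker p'(x)\Theta$, and we give it the connection $P\circ\D$. A morphism satisfies $\kappa P=\widetilde P\kappa$, so it restricts to a parallel map $E\to\widetilde E$.

\begin{lem}\label{normal}
ADHM data and linear data form equivalent categories, compatibly with adjoints. Under this equivalence $K=V\oplus V\oplus W$, $E_z=\ker\cD_z$, $E_\infty=W$ and $\kappa=a\oplus a\oplus w$.
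\end{lem}

\proof Split $\Theta$ into $\Theta_1,\Theta_2:K\to V\oplus V$ according to \eqref{gamma}. Condition \eqref{real} says that $\Theta_1\Theta_1^*$ and $\Theta_2\Theta_2^*$ lie in $\End V\otimes1_2$ and that $\Theta_2\Theta_1^*$ has the shape $\left(\begin{smallmatrix}X_1&X_2\\-X_2^*&X_1^*\end{smallmatrix}\right)$. Replacing $\Theta$ by the isomorphic datum $(F(\infty)^{-1/2}\otimes1)\Theta$, we may assume that $\Theta_1\Theta_1^*=1$. Then $K=V\oplus V\oplus W$ with $W=\ker\Theta_1$, $\Theta_1=(1_2,0)$ and $\Theta_2=-\cD_0$ for unique $B_1,B_2,I,J$. The remaining condition on $\Theta_2\Theta_2^*$ is \eqref{adhm}.

For $x\neq\infty$ the range of $p'(x)$ consists of the vectors $(\underline z^*y,y)$. Thus $E_x$ is the kernel of $\underline z\Theta_1+\Theta_2=-\cD_z$, and $F(x)=(1+|z|^2)^{-1}F_z$. Given a morphism between two data in this form, the conditions involving $\Theta_1$ force $\alpha=\beta$ and $\kappa=\alpha\oplus\alpha\oplus w$. Those involving $\Theta_2$ then say that $(\alpha,w)$ is a morphism of ADHM data.\endproof

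In particular the endomorphisms of a datum form a $C^*$-algebra.

\subsection{The instanton and its harmonic spinors}
Fix a linear datum. Define $\Psi,\psi:V\to\Gamma(T\otimes E)$ by
$$t\,\Psi h=P\Theta^*(h\otimes t)\quad(h\in V,\ t\in T^*),\qquad\psi=\Psi f .$$
Since $P\Theta^*p'=0$, both take values in $qT\otimes E$. For $y=h\otimes t$ we write $\psi y$ for the section $(\psi h)t$ of $\End T\otimes E$. Part (iii) below is the spherical form of a well-known identity in flat space ({\em cf}. \cite{cg}).

\begin{prop}\label{direct}
The bundle $E$ is an instanton. Moreover:
\begin{enumerate}
\item[(i)] $(\psi\Theta c)\,p=-q\hn(Pc)$ for every $c\in K$;
\item[(ii)] $D\psi h=0$ for every $h\in V$;
\item[(iii)] $\psi(x)^*\psi(x)=(\D^*\D+2)f(x)$, so that $\int\psi^*\psi=2\int f$ is invertible.
\end{enumerate}
\end{prop}

\proof From $P\Theta^*p'=0$ we get $P\p_\mu P=-\half P\Theta^*(f\otimes\gamma_\mu'p')\Theta$. The curvature is therefore
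$$P[\p_\mu P,\p_\nu P]P=\tfrac14P\Theta^*(f\otimes q'[\gamma'_\mu,\gamma'_\nu])\Theta P,$$
which is anti-self-dual. The same formula gives
\begin{equation}\label{deriv}
\n_\mu(Pc)=-\half\tr\big((\psi\Theta c)\,p\gamma_\mu\big).
\end{equation}
Expanding $(\psi\Theta c)p$ in the basis $\gamma_\nu p$ and using \eqref{cliff} proves (i).

Take $c=\Theta^*(h\otimes t)$ in \eqref{deriv}. As $m_a\otimes\gamma_a=(F-m)\otimes\hat x+\p_\nu F\otimes\gamma_\nu$ and $\hat x\gamma_\mu\psi=\gamma_\mu\psi$, we find
$$\n_\mu\Psi=-\half(\gamma_\mu\Psi+\gamma_\nu\gamma_\mu\psi\,\p_\nu F).$$
Hence $D\Psi=\gamma_\nu\psi\,\p_\nu F$. On the other hand $D\Psi=D(\psi F)=(D\psi)F+\gamma_\nu\psi\,\p_\nu F$, and (ii) follows.

For (iii), $\Psi^*\Psi$ is the partial trace over $T^*$ of $\Theta P\Theta^*=\Theta\Theta^*-\Theta\Theta^*(f\otimes p')\Theta\Theta^*$. Since $\Theta\Theta^*p'=F\otimes p'+\p_\nu F\otimes\gamma'_\nu p'$, this equals $4m-2F-2\,\p_\nu F\,f\,\p_\nu F$. Finally $\D^*\D F=4(F-m)$, so
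$$\D^*\D f=4fmf-4f-2f\,\p_\nu F\,f\,\p_\nu F\,f=f\Psi^*\Psi f-2f .$$
This is the stated identity.\endproof

\begin{lem}\label{faithful}
A morphism of data which induces zero on the instantons is zero. In particular, a datum with $W=0$ has $V=0$.
\end{lem}

\proof Suppose that $\kappa P=\widetilde P\kappa=0$. Then $\widetilde P\widetilde\Theta^*(\alpha\otimes1)=0$, that is $\widetilde\Psi\alpha=0$. Compressing $(\beta\otimes1)\Theta\Theta^*=\widetilde\Theta\widetilde\Theta^*(\alpha\otimes1)$ by $p'$ gives $\beta F=\widetilde F\alpha$. Thus $\widetilde\psi\beta=\widetilde\Psi\alpha f=0$. By Proposition~\ref{direct}(iii) we have $\beta=0$, whence $\alpha=0$ and $\kappa=\kappa Q=0$. If $W=0$ then $P(\infty)=0$, so $P=0$ by connectedness, and we apply the first statement to the identity.\endproof

\section{Completeness of the Construction}\label{se:complete}
We now start from an instanton $E$ with coefficients in $\B$. We attach to it a linear datum, prove that this datum reproduces $E$, and show that no other datum does so.

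\subsection{A factorisation of the conformal Laplacian}
Let $\cX$ be the module of pairs $(\Phi,s)$, where $s\in\Gamma(E)$ and $\Phi=q\Phi q\in\Gamma(\End T\otimes E)$. We give it the inner product
$$\la(\Phi_1,s_1),(\Phi_2,s_2)\ra=\half\la\Phi_1,\Phi_2\ra+\la s_1,Ls_2\ra .$$
Regarding $s$ as the section $1\otimes s$ of $\End T\otimes E$, put
\begin{equation}\label{eta}
\eta(\Phi,s)=\Phi+q(1-D)s=\Phi-q\hn s-sq .
\end{equation}
Define $R:\Gamma(\C^5\otimes E)\to\cX$ by $Ru=(-q(D\hat u)q,\ x_au_a)$. Since $\tr(\gamma_ap)=2x_a$, it has the formal adjoint
\begin{equation}\label{adjoint}
R^*(\Phi,s)_a=\half\tr(\gamma_aD\Phi)+x_aLs=\half\tr\big(\gamma_a(D\Phi+pLs)\big).
\end{equation}

\begin{lem}\label{factor}
For $c=(\Phi,s)\in\cX$ we have
$$D\eta(c)=(D\Phi)q+(Ls-\tr\Phi)p=p\,\widehat{R^*c}.$$
Moreover $R^*R=L$.
\end{lem}

\proof Lemma~\ref{weitz} gives $D\eta(c)=D\Phi+pLs$. Differentiating $\Phi p=0$ gives $(D\Phi)p=-\half\gamma_\mu\Phi\gamma_\mu=-(\tr\Phi)p$, which proves the first equality. The result is a combination of $p$ and the $p\gamma_\mu$, so it has the form $p\hat w$. As $\half\tr(\gamma_ap\hat w)=w_a$, formula \eqref{adjoint} shows that $w=R^*c$.

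Now write $u=v+sx$ with $v$ tangent, so that $s=x_au_a$. Differentiating $p\hat up=sp$ gives
$$q(D\hat u)p=D(sp)-\half\gamma_\mu p\hat u\gamma_\mu=(q\hn s+2sq)-(2sq-q\hat v)=q(\hn s+\hat v).$$
Substituting in \eqref{eta} we obtain $\eta(Ru)=-qD\hat u+q\hat v-sq=q(1-D)\hat u$. By Lemma~\ref{weitz}, $D\eta(Ru)=pL\hat u$. Hence $R^*Ru=Lu$.\endproof

It follows that $\Pi=1-RGR^*$ is a symmetric idempotent on $\cX$, with range
$$K:=\ker R^*=\{c\in\cX~|~D\eta(c)=0\}=\{(\Phi,s)~|~(D\Phi)q=0,\ s=G\tr\Phi\}.$$
The bundle $T^*q$ is the instanton of the linear datum $(\C,T^*,1)$. The equation $(D\Phi)q=0$ says that $\Phi$ is a harmonic spinor for the instanton $T^*q\otimes E$. Thus $K\cong H(T^*q\otimes E)$ as a module, and the two inner products are equivalent since $G$ is bounded. By Lemma~\ref{elliptic}, $K$ is a finite module.

\subsection{The datum of an instanton}
Put $V=H(E)$. For $c\in K$ the columns of $\eta(c)$ are harmonic spinors, so we may define
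$$\Theta:K\to V\otimes T^*,\quad\Theta c=\eta(c),\qquad\qquad\ev_x:K\to E_x,\quad\ev_x(\Phi,s)=s(x).$$

\begin{prop}\label{canonical}
The triple $(V,K,\Theta)$ is a linear datum, and
\begin{equation}\label{evtheta}
\ev\Theta^*(h\otimes t)=2\,t\,qGh\qquad(h\in V,\ t\in T^*).
\end{equation}
\end{prop}

\proof We regard $y\in V\otimes T^*$ as a section of $\End T\otimes E$ with $qy=y$ and $Dy=0$. Then
$$\la y,\eta(\Phi,s)\ra=\la yq,\Phi\ra+\la\tr y,s\ra=\la\xi(y),(\Phi,s)\ra,\qquad\xi(y):=(2yq,\ G\tr y).$$
Hence $\Theta^*y=\Pi\xi(y)$. We have $D(yq)=-\half\gamma_\mu y\gamma_\mu$ and $\gamma_\mu\gamma_a\gamma_\mu=-2\gamma_a-2x_a\hat x$. Since $\hat xy=-y$, formula \eqref{adjoint} gives
$$R^*\xi(y)_a=\tr(\gamma_ay)+x_a\tr(\hat xy)+x_a\tr y=\tr(\gamma_ay).$$
The second component of $\Pi\xi(y)$ is therefore $G\tr y-x_aG\tr(\gamma_ay)=2\tr(qGy)$, which is \eqref{evtheta}. It also follows that
$$\la\Theta^*y_1,\Theta^*y_2\ra=2\la y_1q,y_2q\ra+\la\tr y_1,G\tr y_2\ra-\la\tr(\gamma_ay_1),G\tr(\gamma_ay_2)\ra .$$
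Take $y_i=h_i\otimes t_i$, and let $n\in\End T\otimes\B$ have entries $n_{ji}=\la(h_1)_i,G(h_2)_j\ra$. The right-hand side becomes
$$t_2\Big(2\int q(x)\,\la h_1(x),h_2(x)\ra\,\D x+n-\gamma_an\gamma_a\Big)t_1^* .$$
The integral has no component along any $\gamma_a\gamma_b$ with $a<b$. Neither has $n-\gamma_an\gamma_a$, since $m\mapsto\gamma_am\gamma_a$ fixes these matrices. This proves \eqref{real}.

It remains to invert $F(o)$ for a given $o\in S^4$. Put $\rho(x)=1-o\cdot x$, so that $q\,p(o)\,q=\half\rho q$. Let $t_1,t_2$ be an orthonormal basis of $T^*p(o)$. Any $c=(\Phi,s)$ satisfies $\la c,c\ra\geq2\la s,s\ra$, so \eqref{evtheta} gives
$$\la h,F(o)h\ra=\half\sum_i\la\Theta^*(h\otimes t_i),\Theta^*(h\otimes t_i)\ra\geq2\la qGh,\rho\,qGh\ra .$$
The function $1/\rho$ is integrable on $S^4$, and every $C^j$-norm is bounded on the finite module $V$. Two applications of the Cauchy--Schwarz inequality now give, with $C$ independent of $h$,
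\begin{gather*}
\|\la h,Gh\ra\|^2=\|\la h,qGh\ra\|^2\leq C\|h\|^2\,\|\la h,F(o)h\ra\|,\\
\|h\|^4\leq\|\la h,Lh\ra\|\,\|\la h,Gh\ra\|\leq C\|h\|^2\,\|\la h,Gh\ra\| .
\end{gather*}
Thus the positive operator $F(o)$ is bounded below, and hence invertible.\endproof

Let $\widetilde E\subset S^4\times K$ be the instanton of this datum. By \eqref{evtheta}, the map $\ev_x$ vanishes on the range of $\Theta^*p'(x)$, which is the orthogonal complement of $\widetilde E_x$.

\begin{prop}\label{recover}
The map $\ev:\widetilde E\to E$ is a parallel isomorphism. Hence $(\ev\ev^*)^{-1/2}\ev$ is a gauge equivalence.
\end{prop}

\proof Fix $o\in S^4$ and $\rho=1-o\cdot x$ as before, and let $c=(\Phi,s)\in\widetilde E_o$. This means that $\eta(c)p(o)$ vanishes on the whole sphere. At $o$ it equals $-q\hn s(o)$, so $\n s(o)=0$. For a section $c(x)$ of $\widetilde E$ we thus have $\n(\ev c)=\ev(\D c)$. As $\ev$ vanishes on $\widetilde E^\perp$, it is parallel.

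To prove injectivity, suppose also that $s(o)=0$. We have $p\,p(o)\,q=-\half(\p_\mu\rho)\,p\gamma_\mu$ and $\tr\Phi=Ls$, so that
$$0=2\tr\big(\eta(c)p(o)q\big)=\rho\,\n^*\n s+2(\p_\mu\rho)\n_\mu s=\rho^3\,\n^*(\rho^{-2}\n s)$$
away from $o$. Pair the equation $\n^*(\rho^{-2}\n s)=0$ with $s$ and integrate by parts outside a ball of radius $\epsilon$ about $o$. On its boundary $s=O(\epsilon^2)$, $\n s=O(\epsilon)$ and $\rho^{-2}=O(\epsilon^{-4})$, so the boundary term is $O(\epsilon^2)$. Hence $\n s=0$, and so $s=0$. Then $\rho\Phi=2\eta(c)p(o)q=0$, and $c=0$.

To prove surjectivity, let $v\in E_o$. There is a section $w$ with $w(o)=v$ such that $Lw$ vanishes to infinite order at $o$. Indeed, the Euclidean Laplacian maps the homogeneous polynomials of degree $j+2$ onto those of degree $j$, so the Taylor series of $w$ in normal coordinates can be chosen term by term; Borel's lemma then provides $w$. The section $\varphi=\rho^{-1}Lw$ is smooth, and $R^*(0,G\varphi)_a=x_a\varphi$. Therefore
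$$\ev_o\Pi(0,G\varphi)=\big(G\varphi-o_aG(x_a\varphi)\big)(o)=G(\rho\varphi)(o)=w(o)=v .$$
So $\ev_o$ maps $K$, and hence $\widetilde E_o$, onto $E_o$.\endproof

\subsection{Uniqueness of the datum}
We call the datum of Proposition~\ref{canonical} the {\em canonical datum} of $E$.

\begin{prop}\label{unique}
Let $(V,K,\Theta)$ be any linear datum, let $E$ be its instanton and let $(\widetilde V,\widetilde K,\widetilde\Theta)$ be the canonical datum of $E$. There is an isomorphism between these two data which induces $\ev^{-1}:E\to\widetilde E$.
\end{prop}

\proof By Proposition~\ref{direct}(ii), $\psi$ maps $V$ to $\widetilde V$. For $c\in K$ put $s=Pc$ and $\Phi=\psi\Theta c+q\hn s+sq$. Then $\Phi=q\Phi q$ by Proposition~\ref{direct}(i), and $\eta(\Phi,s)=\psi\Theta c$ is harmonic. So $\kappa c=(\Phi,s)$ defines a map $K\to\widetilde K$ with
$$\widetilde\Theta\kappa=(\psi\otimes1)\Theta,\qquad\ev\kappa=P .$$
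The second equation and Proposition~\ref{recover} show that $\kappa Q=\widetilde Q\kappa Q$. Hence
$$\kappa\Theta^*p'=\widetilde\Theta^*(\widetilde f\otimes p')(\psi\otimes1)\Theta\Theta^*p'=\widetilde\Theta^*(\alpha(x)\otimes p'),\qquad\alpha(x):=\widetilde f(x)\,\psi\,F(x),$$
where $\psi$ denotes the fixed map $V\to\widetilde V$. Put $N(x)=\kappa\Theta^*-\widetilde\Theta^*(\alpha(x)\otimes1)$. Differentiating $Np'=0$ gives
$$N=2\widetilde\Theta^*(\p_\mu\alpha\otimes p'\gamma'_\mu)\qquad\text{for each }\mu\text{ (no sum)}.$$
Applying $(\widetilde f\otimes p')\widetilde\Theta$, we see that $\p_\mu\alpha\otimes p'\gamma'_\mu$ is independent of $\mu$. The four operators $p'\gamma'_\mu$ are linearly independent, so $\alpha$ is constant and $N=0$.

Thus $\iota=(\alpha,\kappa,\psi)$ is a morphism, and it induces $\ev^{-1}$. By Lemma~\ref{faithful}, the endomorphism $C^*$-algebra of each datum embeds in that of its instanton. The elements $\iota^*\iota$ and $\iota\iota^*$ have invertible images, so they are invertible. Hence $\iota$ is an isomorphism.\endproof

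\begin{thm}\label{coeff}
For every $C^*$-algebra $\B$, the ADHM construction is an equivalence, compatible with adjoints, from ADHM data over $\B$ to instantons with coefficients in $\B$. Every such instanton is gauge equivalent to the instanton of a datum.
\end{thm}

\proof The functor is faithful by Lemma~\ref{faithful}, and the last statement is Proposition~\ref{recover}. A parallel map between two instantons commutes with $D$, $G$ and $\eta$, as does its adjoint. It therefore gives a morphism of their canonical data which commutes with $\ev$. Together with Proposition~\ref{unique}, this shows that the functor is full.\endproof

\section{Instantons on the Noncommutative Sphere}\label{se:theta}
We now take $\B=A\otimes A_\theta$ and work out what equivariance means for the data. This leads to the equations of \cite{bvs,cls1}, with operators in place of matrices.

\subsection{The twisted ADHM equations}
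\begin{defn}\label{def twisted}
A {\em twisted datum} over $A$ consists of finite $A$-modules $V,W$ and maps $b_1,b_2:V\to V$, $I:W\to V$, $J:V\to W$ such that
\begin{gather}
b_1b_2-\bar\lambda\,b_2b_1+IJ=0,\label{tw1}\\
[b_1,b_1^*]+[b_2,b_2^*]+II^*-J^*J=0,\label{tw2}
\end{gather}
and which is {\em non-degenerate}: for every $z\in\C^2$, writing $Z_l=z_lu_l$, the element
$$F_z=\sum_l(b_l-Z_l)(b_l-Z_l)^*+II^*$$
is invertible in $\End V\otimes A_\theta$. Morphisms are defined as in Definition~\ref{def adhm}.
\end{defn}

These conditions say precisely that the operators
\begin{equation}\label{untwist}
b_1\otimes u_1^*,\qquad b_2\otimes u_2^*,\qquad I\otimes1,\qquad J\otimes u_1^*u_2^*
\end{equation}
form an ADHM datum over $\B$, with the same $F_z$. Multiplying its matrix $\cD_z$ on the left by $\diag(1,u_1^*u_2^*)$ and on the right by $\diag(u_1,u_2,1)$ gives
\begin{equation}\label{Dtheta}
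\cD^\theta=\begin{pmatrix}b_1-Z_1&b_2-Z_2&I\\-b_2^*+\lambda Z_2^*&\lambda b_1^*-Z_1^*&-J^*\end{pmatrix}.
\end{equation}
This matrix is equivariant. By \S\ref{se:adhm}, the projection $1-\cD^{\theta*}(\cD^\theta\cD^{\theta*})^{-1}\cD^\theta$ extends smoothly over $\infty$, and its Grassmann connection is a family of instantons on $S^4_\theta$ parameterised by $A$.

\subsection{The classification of families}
A map $\tau$ between Hilbert $\B$-modules is a {\em $\sigma_g$-unitary} if it is an additive bijection with $\tau(\xi b)=\tau(\xi)\sigma_g(b)$ and $\la\tau\xi_1,\tau\xi_2\ra=\sigma_g\la\xi_1,\xi_2\ra$.

\begin{lem}\label{descent}
Let $\TT^2$ act strongly continuously on a finite $\B$-module $X$, with $g$ acting by a $\sigma_g$-unitary. Then the invariant vectors form a finite $A$-module $X_0$, and $X=X_0\otimes A_\theta$ with the action $1\otimes\sigma$.
\end{lem}

\proof The spectral subspaces of $X$ are the $X_0u_1^{n_1}u_2^{n_2}$, and their sum is dense. A small perturbation of a finite generating set still generates $X$, so $X$ is generated by finitely many $\xi_i\in X_0$. The operator $S=\sum_i\xi_i\la\xi_i,\cdot\,\ra$ is positive, invertible and invariant. The vectors $S^{-1/2}\xi_i\in X_0$ then identify $X$ with $e\B^N$ and $X_0$ with $eA^N$, where $e\in\M_N(A)$ is their Gram matrix.\endproof

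\begin{thm}\label{main}
Let $\theta\in\RR$ and let $A$ be a unital $C^*$-algebra. The construction \eqref{Dtheta} is an equivalence from twisted data over $A$ to families of instantons on $S^4_\theta$ parameterised by $A$. It is compatible with adjoints and with homomorphisms $A\to A'$. Every family is gauge equivalent to the family of a twisted datum, and that datum is unique up to unitary isomorphism.
\end{thm}

\proof Let $E$ be a family. Applying $\sigma_g$ to entries gives $\sigma_g$-unitaries $\tau_g:E_x\to E_{gx}$ which preserve the connection, and a bundle map is equivariant precisely when it commutes with them. By Theorem~\ref{coeff} we may identify $E$, as an instanton with coefficients in $\B$, with that of an ADHM datum $(B_1,B_2,I,J)$ on $\B$-modules $V,W$.

The matrix $\diag(\bar g_1,\bar g_2,1)$ carries $\ker\cD_z$ onto the fibre at $gz$ of the instanton of $(g_1B_1,g_2B_2,I,g_1g_2J)$. Apply Theorem~\ref{coeff} to this rotated datum, with its module structures twisted by $\sigma_g$. It provides unique $\sigma_g$-unitaries $a_g$ of $V$ and $w_g$ of $W$ such that
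\begin{equation}\label{equiv}
a_gB_la_g^{-1}=\bar g_lB_l,\qquad a_gIw_g^{-1}=I,\qquad w_gJa_g^{-1}=\bar g_1\bar g_2J,
\end{equation}
and $\tau_g(\xi_1,\xi_2,\xi_3)=(\bar g_1a_g\xi_1,\bar g_2a_g\xi_2,w_g\xi_3)$ on $E$. By uniqueness, $a$ and $w$ are actions of $\TT^2$.

We check that they are strongly continuous. For $w$ this holds because $W=E_\infty$. If $\xi\in E_z$ and $l=1,2$, then $a_gF_z^{-1}\xi_l=F_{gz}^{-1}a_g\xi_l$ is continuous in $g$, since $\tau_g\xi$ is. We have $\Theta\xi=(\Theta_1\xi,-\underline z\Theta_1\xi)$ with $\Theta_1\xi=(\xi_1,\xi_2)$, so the vectors $F_z^{-1}\xi_l$ span the range of $\psi(x)^*$. These ranges, for $x\neq\infty$, span a dense subspace of $V$ because $\int\psi^*\psi$ is invertible. Hence $a$ is strongly continuous.

By Lemma~\ref{descent}, $V=V_0\otimes A_\theta$ and $W=W_0\otimes A_\theta$. The relations \eqref{equiv} force the datum to have the form \eqref{untwist}, so it comes from a twisted datum on $V_0,W_0$. Conjugation by $\diag(u_1,u_2,1)$ turns $\tau_g$ into $1\otimes\sigma_g$. Thus $E$ is gauge equivalent, as a family, to the one given by \eqref{Dtheta}.

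Finally, a parallel map between two such families comes from a unique morphism $(a,w)$ over $\B$. By uniqueness, the map is equivariant if and only if $a$ and $w$ commute with $1\otimes\sigma$, {\em i.e.} if and only if they are defined over $A$. Compatibility with homomorphisms is evident from \eqref{Dtheta}.\endproof

\begin{rem}\label{charge}
For $A=\C$ we call $r=\dim W$ the {\em rank} and $k=\dim V$ the {\em charge}. This agrees with the topological terminology. Conjugating $p'$ by $\diag(u_1,u_2,1,u_2u_1)$ gives a form $\mathsf q$ of the basic projection of \cite{cl}. The map $p'\Theta$ identifies the complement of $E$ with $k$ copies of the range of $\mathsf q$, so the K-theory class of $E$ is $(2k+r)[1]-k[\mathsf q]$.
\end{rem}

\section{Removing Noncommutative Parameters}\label{se:gauge}
Theorem~\ref{main} turns the problem of gauging away parameters into a question about operators, which we now answer. As in \cite[\S6.2]{bl2}, families over different algebras are compared inside a common one. We ask that $A$ be embedded in that algebra, so that none of the given family is discarded.

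\begin{defn}\label{def classical}
Let $n\geq1$. A family $E$ parameterised by $A$ {\em has classical parameters with charge at most $n$} if there are a commutative $C^*$-algebra $C$, a family $E_C$ parameterised by $C$ whose members all have charge at most $n$, and homomorphisms $\phi:A\to A'$ and $\chi:C\to A'$, with $\phi$ injective, such that $\phi_*E$ and $\chi_*E_C$ are gauge equivalent.
\end{defn}

Given the twisted datum of $E$, let $\cC(E)\subseteq\End V$ be the unital $C^*$-algebra generated by
$$b_1,\qquad b_2,\qquad II^*,\qquad J^*J,\qquad IJ .$$
By Theorem~\ref{main} it is a gauge invariant. Recall that a $C^*$-algebra is {\em $n$-subhomogeneous} if its irreducible representations have dimension at most $n$. This is equivalent to the standard polynomial identity of degree $2n$, so it passes to subalgebras, quotients and weak closures.

\begin{thm}\label{gauge}
A family $E$ has classical parameters with charge at most $n$ if and only if $\cC(E)$ is $n$-subhomogeneous.
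\end{thm}

\proof Suppose that $E$ has classical parameters. Since $\phi$ is injective, $\cC(E)\cong\cC(\phi_*E)$. By Theorem~\ref{main} this is isomorphic to $\cC(\chi_*E_C)$, which is a quotient of $\cC(E_C)$. The latter consists of endomorphisms of a vector bundle of rank at most $n$, so it is $n$-subhomogeneous.

Conversely, suppose that $\cC(E)$ is $n$-subhomogeneous and that $E\neq0$. Represent $A$ faithfully on a Hilbert space $\cH_0$. Let $\cQ$ be the $C^*$-algebra on $(V\oplus W)\otimes_A\cH_0$ generated by $b_1,b_2,I,J$ and the projections $e_V,e_W$ onto the two summands. Then $e_V\cQ e_V\cong\cC(E)$. In an irreducible representation of $\cQ$, the range of $e_V$ therefore has dimension at most $n$. If it is zero, the representation has dimension one. Otherwise the range of $e_W$ is spanned by its images under $I^*$ and $J$. So $\cQ$ is $3n$-subhomogeneous.

The weak closure of $\cQ$ is thus a finite sum of matrix algebras over abelian von Neumann algebras. Diagonalising $e_V$ and splitting the centre accordingly, we obtain a finite decomposition
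$$V\otimes_A\cH_0=\bigoplus_{k,r}\C^k\otimes\cH_{k,r},\qquad W\otimes_A\cH_0=\bigoplus_{k,r}\C^r\otimes\cH_{k,r},\qquad k\leq n .$$
On each summand $b_1,b_2,I,J$ are matrices with entries in an abelian von Neumann algebra $C_{k,r}$ on $\cH_{k,r}$. They solve \eqref{tw1} and \eqref{tw2} over $C=\bigoplus C_{k,r}$. The solution is non-degenerate, because invertibility of $F_z$ does not depend on the ambient $C^*$-algebra. Let $E_C$ be its family.

Now tensor all these Hilbert spaces with $\ell^2(S)$, where $S$ is an infinite set of cardinality at least $\dim\cH_0$. Then $\cH=\cH_0\otimes\ell^2(S)$ may be identified with $\bigoplus\cH_{k,r}\otimes\ell^2(S)$, so both $A$ and $C$ map to the algebra $A'$ of bounded operators on $\cH$. The module $V\otimes_AA'$ consists of the bounded operators from $\cH$ to $V\otimes_A\cH$, and similarly for the other three modules. The decomposition above is therefore a unitary isomorphism between the two induced data over $A'$.\endproof

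\begin{example}\label{counter}
Let $A=A_{-\theta}$, with generators $v_1v_2=\bar\lambda v_2v_1$. Take
$$V=A,\qquad W=A^2,\qquad b_l=v_l,\qquad I=\begin{pmatrix}1&0\end{pmatrix},\qquad J=\begin{pmatrix}0\\1\end{pmatrix}.$$
This is a twisted datum, since $IJ=0$ and $II^*=J^*J=1$. It describes a family of rank two and charge one with $\cC(E)=A$. If $\theta$ is irrational, its parameters cannot be gauged away, whatever charges are allowed. If $\lambda$ has finite order $d$, they can be gauged away with charge at most $n$ precisely when $n\geq d$.
\end{example}

\begin{rem}
The example is modelled on the family of \cite{lprs}, whose centre coordinates obey a relation of the same form. The passage to commutative parameters in \cite{bl2,br} is made by an auxiliary action of the torus, interpreted there as an internal gauge symmetry. Example~\ref{counter} shows that such a passage cannot in general be realised by a gauge equivalence in the sense of Definition~\ref{def fam}, even after the parameter algebra has been enlarged. What does hold in general is that commutative parameters account for every individual instanton, as we see next.
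\end{rem}

\section{The Moduli Spaces}\label{se:moduli}
We finally set $A=\C$, $V=\C^k$ and $W=\C^r$, with $r,k\geq1$. A {\em framing} is a unitary trivialisation of the fibre $W$ at the classical point $\infty$. We first replace non-degeneracy by a condition of linear algebra.

\subsection{Stability}
As usual, $(b_1,b_2,I,J)$ is {\em stable} if no proper subspace of $V$ invariant under $b_1,b_2$ contains the image of $I$. It is {\em costable} if no non-zero such subspace lies in $\ker J$.

\begin{lem}\label{stable}
For a solution of \eqref{tw1} and \eqref{tw2}, non-degeneracy, stability and costability are all equivalent to the following condition:
\begin{enumerate}
\item[$(*)$] no non-zero subspace of $\ker I^*\cap\ker J$ is invariant under $b_1,b_2,b_1^*,b_2^*$.
\end{enumerate}
\end{lem}

\proof In a non-degenerate solution, a subspace violating $(*)$ is a direct summand datum with $W=0$. This is excluded by Lemma~\ref{faithful}, applied to \eqref{untwist}.

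Conversely, suppose that some $F_z$ is not invertible. Then there are a representation $\cH$ of $A_\theta$ and a non-zero $\xi\in V\otimes\cH$ with $F_z\xi=0$. For the datum \eqref{untwist} this gives $\cD_z^*(\xi,0)=\cD_z^*(0,\xi)=0$. Hence $I^*\xi=J\xi=0$, $b_l\xi=Z_l\xi$ and $b_l^*\xi=Z_l^*\xi$. The smallest subspace $V_0$ with $\xi\in V_0\otimes\cH$ violates $(*)$.

Stability implies $(*)$ by taking orthogonal complements. Conversely, let $\pi$ project onto the orthogonal complement of an invariant subspace containing the image of $I$. Multiplying \eqref{tw2} by $\pi$ and taking the trace gives $\sum_l\|(1-\pi)b_l\pi\|^2+\|J\pi\|^2=0$ in Hilbert--Schmidt norms. So $(*)$ forces $\pi=0$. Costability is treated in the same way.\endproof

\subsection{Framed and irreducible instantons}
Let $\sfM_\theta(r,k)$ be the quotient by $\U(k)$ of the space of non-degenerate solutions of \eqref{tw1} and \eqref{tw2}. An instanton is {\em irreducible} if its only endomorphisms are scalars. The smoothness of the quotient of the stable solutions is already in \cite{cls1}, and the idea of proving connectedness by deforming to $\lambda=1$ is taken from Nevins and Stafford \cite{ns}.

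\begin{thm}\label{moduli}
\begin{enumerate}
\item[(i)] The space $\sfM_\theta(r,k)$ is a fine moduli space. That is, for compact Hausdorff $X$, equivalence classes of framed families of rank $r$ and charge $k$ parameterised by $C(X)$ correspond naturally to continuous maps $X\to\sfM_\theta(r,k)$.
\item[(ii)] It is the quotient by $\GL(k,\C)$ of the stable and costable solutions of \eqref{tw1}. It is empty if $r=1$ and $\theta\in\ZZ$. In all other cases it is a non-empty smooth connected quasi-affine variety of complex dimension $2rk$.
\item[(iii)] When it is non-empty, it contains irreducible instantons if and only if $r\leq2k$. Their gauge equivalence classes, without framing, form a connected manifold of dimension $4rk-r^2+1$.
\end{enumerate}
\end{thm}

\proof (i) By Theorem~\ref{main}, a framed family over $C(X)$ is a Hermitian vector bundle $V$ of rank $k$ on $X$, with a continuous field of non-degenerate solutions. By stability $\U(k)$ acts freely on such solutions, so they form a principal bundle over $\sfM_\theta(r,k)$. The family is an equivariant map from the frame bundle of $V$ to this principal bundle. Up to isomorphism, this is the same as a continuous map of the bases.

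(ii) The stable and costable solutions of \eqref{tw1} form an open set consisting of closed free $\GL(k,\C)$-orbits. Each closed orbit meets the solutions of \eqref{tw2} in exactly one $\U(k)$-orbit \cite{king}. With Lemma~\ref{stable}, this identifies $\sfM_\theta(r,k)$ with an open subset of the affine quotient.

If a matrix $\xi$ annihilates the image of the derivative of \eqref{tw1} under the trace pairing, then
$$\xi b_1=\bar\lambda b_1\xi,\qquad b_2\xi=\bar\lambda\xi b_2,\qquad\xi I=0 .$$
So $\ker\xi$ is invariant and contains the image of $I$, and $\xi=0$ at a stable point. The quotient $\sfN_\lambda$ of the stable solutions is therefore smooth of dimension $2rk$, and it contains $\sfM_\theta(r,k)$ as a Zariski open set.

For existence take $b_1=\diag(1,\dots,k)$. If $r\geq2$, take $b_2=0$, and let the first column of $I$ and the second row of $J$ consist of ones, all other entries being zero. If $r=1$ and $\lambda\neq1$, let $I$ and $J$ consist of ones and put $(b_2)_{ij}=-(i-\bar\lambda j)^{-1}$. These solutions are stable and costable. If $r=1$ and $\lambda=1$, stability forces $J=0$ \cite[Prop.~2.8]{nak}, so no solution is also costable.

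For connectedness it suffices to treat $\sfN_\lambda$. By \cite{king}, it is the quotient by $\U(k)$ of the solutions of \eqref{tw1} for which the left-hand side of \eqref{tw2} is the identity. By the calculation above, the $\sfN_\lambda$ are the fibres of a submersion onto the circle $|\lambda|=1$. The function
$$\mu=\|b_1\|^2+\|b_2\|^2+2\|J\|^2$$
is proper on the total space, since $\|I\|^2=\|J\|^2+k$. On each K\"ahler manifold $\sfN_\lambda$ it is a moment map for the circle action $(tb_1,tb_2,I,t^2J)$, so its critical points are the fixed points. At a fixed point there is a Hermitian matrix $N$ with $[N,b_l]=b_l$, $NI=0$ and $JN=-2J$. By stability its eigenvalues lie in $\{0,\dots,k-1\}$, so $J=0$. Pairing the real equation with $N$ then gives $\mu=\tr N\leq k^2$. Hence $\sfN_\lambda$ retracts onto $\{\mu\leq k^2+1\}$. By Ehresmann's theorem these compact manifolds with boundary are diffeomorphic for all $\lambda$. The quiver variety $\sfN_1$ is connected \cite{cb}, and so therefore is $\sfN_\lambda$.

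(iii) In an irreducible datum with $k\geq1$, the space $W$ is spanned by the images of $I^*$ and $J$, so $r\leq2k$. Conversely, let $r\leq2k$. Any datum is a sum of $d$ trivial data of rank one and of irreducible data of types $(r_i,k_i)$ with $1\leq r_i\leq2k_i$. The framed instantons of a given such type are a smooth image of a manifold of real dimension $4\sum r_ik_i+r^2-d^2-\sum r_i^2$. Subtracting this from $4rk$ leaves
$$\sum_{i\neq j}r_i(4k_j-r_j)+2d\sum_j(2k_j-r_j).$$
This is positive if there are at least two non-trivial summands. It is also positive if there is only one and $d>0$, for then $r_1<r\leq2k_1$. So the irreducible instantons are dense. They are the points at which $\U(r)/\U(1)$, acting by change of framing, acts freely. By the principal orbit theorem their quotient is a connected manifold, and it has the stated dimension.\endproof

For $r=2$ we recover the dimension $8k-3$ of \cite{blvs}. When $\theta\notin\ZZ$, however, every rank two moduli space also contains reducible instantons. This is already visible in charge one.

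\begin{example}\label{one}
For $k=1$ the equations read $IJ=(\bar\lambda-1)b_1b_2$ and $|I|=|J|$, and non-degeneracy says that $\varrho:=|I|$ is positive. Up to $\U(r)$, the two vectors $I^*,J\in\C^r$ are determined by their Gram matrix. The gauge equivalence classes of instantons of rank two and charge one on $S^4_\theta$ are therefore the points of
$$\big\{(b_1,b_2,\varrho)\in\C^2\times(0,\infty)~\big|~|1-\lambda|\,|b_1b_2|\leq\varrho^2\big\}.$$
For $\lambda=1$ this is the familiar upper half-space. For $\lambda\neq1$ it is a five-manifold with boundary $(\C^\times)^2$. The boundary consists of the sums of a trivial bundle and an instanton of rank one.
\end{example}

\begin{rem}
Peterka \cite{pet} showed that, for irrational $\theta$, the non-zero finitely generated projective modules over $C(S^4_\theta)$ are classified by a rank $r\geq1$ and a charge $k\in\ZZ$. By Theorem~\ref{moduli} and the reflection $x_0\mapsto-x_0$, each of them carries a self-dual or an anti-self-dual connection. Non-free modules of rank one occur here for rational $\theta\notin\ZZ$ as well, contrary to the statement made for that case in the preprint \cite{pet}. This can be checked directly from \eqref{Dtheta}: the choice $b_1=b_2=1$, $IJ=\bar\lambda-1$, $|I|=|J|$ gives a $3\times3$ projection of class $3[1]-[\mathsf q]$.
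\end{rem}

\appendix
\section{Elliptic Operators over $C^*$-Algebras}\label{se:app}
We use the following facts from the calculus of Mishchenko and Fomenko \cite{mf}, for a smooth bundle of finite $\B$-modules over a closed manifold. The Sobolev completions $H^j$ are Hilbert $\B$-modules whose intersection consists of the smooth sections, and the inclusions $H^{j+1}\to H^j$ are compact in the sense of Hilbert modules. Differential operators extend to adjointable maps between these modules. An elliptic operator has an inverse modulo operators of order $-1$, and hence satisfies the usual elliptic estimate and regularity theorem. We also use that an adjointable map with closed range has complemented range \cite[Thm~3.2]{lance}, and that the range of a compact projection is a finite module.

\begin{proof}[Proof of Lemma~\ref{elliptic}]
Let $S$ be a symmetric elliptic operator of order two with $\la w,Sw\ra\geq2\la w,w\ra$. By the elliptic estimate, $S:H^2\to H^0$ is bounded below, so its range is closed and complemented. The complement consists of weak solutions of $Sw=0$, which are smooth and hence zero. By regularity, $S$ is bijective on smooth sections. Taking $S=L$ gives $G$, and its bounds follow from $L\geq2$.

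For $w\in\Gamma(pT\otimes E)$ the section $Dw$ is orthogonal to $w$, so Lemma~\ref{weitz} gives $\la w,-D^2w\ra=\la w,Lw\ra$. Thus $D^2$ is bijective on $\Gamma(pT\otimes E)$. The operator $1-D(D^2)^{-1}D$ on $\Gamma(qT\otimes E)$ is a symmetric idempotent with range $H(E)$, so it extends to a projection $\pi$ of $H^0$. The range of $\pi$ consists of weak solutions of $Dh=0$, so it is still $H(E)$. A parametrix for $D$ gives $\pi=k\pi$ with $k$ compact. Hence $\pi$ is compact and $H(E)$ is a finite module.
\end{proof}

\end{document}
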